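\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Superhedging and martingale transport duality\\ for Borel claims under proportional transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a dual representation of the pathwise superhedging price in a continuous-time market with finitely many assets and proportional transaction costs. It holds for all Borel claims bounded from below and uses only strategies that trade finitely often along each path. The supremum can be restricted to consistent price systems carried by finitely many paths. We deduce a martingale transport duality for Borel claims with pointwise hedges, in every dimension, for finitely many fully supported marginals that are strictly consistent with the spread. Assuming that medial limits exist, we also obtain the superhedging duality for an arbitrary analytic family of priors.
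\end{abstract}

\section{Introduction}

We study a market in which the discounted prices of $d$ assets follow a c\`adl\`ag path $\omega:[0,T]\to(0,\infty)^d$. Asset $i$ is bought at $1+\eps_i$ and sold at $1-\eps_i$ times its price, and no probability measure is given. For a set of paths $\Omega$ and a claim $f:\Omega\to\R$, let $\pi_\Omega(f)$ be the infimum of the amounts from which a liquidation value of at least $f(\omega)$ can be reached on every $\omega\in\Omega$, with finitely many trades along each path. Our main result says that if $\Omega$ is analytic and contains its stopped paths, then
\begin{equation}\label{eq:main}
\pi_\Omega(f)=\sup_{Q\in\cM(\Omega)}\ang{f,Q}=\sup_{Q\in\cM_0(\Omega)}\ang{f,Q}
\quad\text{for all Borel $f$ bounded from below.}
\end{equation}
Here $\ang{f,Q}=\int f\,dQ$, the set $\cM(\Omega)$ consists of the laws of price processes in $\Omega$ whose bid--ask spread contains a martingale, and $\cM_0(\Omega)$ consists of those carried by finitely many paths. No continuity of $f$, no compactness of $\Omega$ and no limits of strategies are involved. In frictionless markets, by contrast, limits of strategies cannot be avoided \cite{BKPT}, and the duality for Borel claims in \cite{CKPS} closes the set of gains under repeated lower limits.

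The first application is to martingale transport, which originates in \cite{BHP,GHT}. For finitely many marginals, Kantorovich's duality holds for all bounded Borel costs \cite{Kel}. Its martingale analogue is false: pointwise duality already fails for two marginals on the line, which led to the quasi-sure formulation of \cite{BNT}. Transaction costs were added in discrete time by Dolinsky and Soner \cite{DS1}. Bartl, Cheridito, Kupper and Tangpi \cite{BCKT} allowed several assets and countably many periods. Both papers treat upper semicontinuous claims; for other frictions in discrete time see \cite{BDHN,LNST}. In continuous time, \cite{DS2} treats continuous claims on one asset with continuous paths and finitely many options. We show that arbitrarily small costs restore pointwise duality for all Borel claims of linear growth. This holds in every dimension, for continuous paths, for c\`adl\`ag paths and in discrete time, whenever the finitely many marginals have full support and increase in convex order. A weaker condition than convex order suffices. The example in \cite[Remark 4.3]{BCKT} shows that infinitely many marginals can produce a duality gap.

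The second application is to families of priors. For one prior, the superhedging theorem under transaction costs is classical; see \cite{JK,CS,Sch}. For non-dominated families it is known in discrete time \cite{BDT,BB}, and \cite{CFR} treats families of continuous price processes on a common probability space. To our knowledge, no quasi-sure version was available in continuous time. We prove that for every analytic family of laws on the Skorokhod space, the quasi-sure price is the supremum of the classical prices under mixtures of the priors. We also give a dual formula, which needs no assumption of absence of arbitrage. The passage from one prior to a family uses medial limits, as in \cite{Nutz,BK}. The other results need no additional axiom.

The proof of \eqref{eq:main} starts from the value function of the problem over finite trees. It is concave in the shadow price, as in the discrete-time arguments of \cite{RTZ,BDT}, but has no regularity in time or in the path. The main step is a rule that keeps a portfolio above such a function, trades finitely often and loses arbitrarily little. Finitely supported models were used in discrete time in \cite{BFM,Bur}, and discretization at exit times in \cite{GRS}. Static options are handled with Choquet's theorem, following \cite{Kel}. The remaining step is to turn an approximately calibrated model into a calibrated one that is close to it in total variation.

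Section \ref{sec2} contains the representation \eqref{eq:main}. Section \ref{sec3} adds option prices and priors. Section \ref{sec4} establishes the martingale transport duality.

\section{Main representation results}\label{sec2}

Fix $T>0$, $s_0\in G:=(0,\infty)^d$ and $\eps_1,\dots,\eps_d\in(0,1)$. Put $|y|=\sum_i|y^i|$, $w(y)=1+\sum_iy^i$ and
\[
K_\alpha(s):=\prod_i\big[(1-\alpha\eps_i)s^i,(1+\alpha\eps_i)s^i\big],\qquad K:=K_1,\qquad
\delta(s,s'):=\max_i\frac{2|s'^i-s^i|}{\eps_is^i}.
\]
Thus $K(s)$ is the spread at the price $s$, and for $\theta\in(0,1)$,
\begin{equation}\label{eq:box}
\delta(s,s')\le\theta\quad\text{implies}\quad K_{1-\theta}(s)\subseteq K(s')\subseteq K_{1+\theta}(s).
\end{equation}

Let $D$ be the Polish space of c\`adl\`ag paths $\omega:[0,T]\to G$ with $\omega_0=\omega_{0-}=s_0$, and $\|\omega\|=\sup_t|\omega_t|$. The stopped paths $\omega^t$ and $\omega^{t-}$ agree with $\omega$ on $[0,t)$ and equal $\omega_t$, respectively $\omega_{t-}$, on $[t,T]$. For $\Omega\subseteq D$, let $\widehat\Omega$ be the set of all stopped versions of its elements. We call $\Omega$ \emph{stable} if $\widehat\Omega=\Omega$. The set $\widehat\Omega$ is always stable, and it is analytic if $\Omega$ is. All path sets are assumed to be non-empty and universally measurable. A map on $[0,T]\times\Omega$ is called \emph{measurable} if, for each Borel probability measure on $D$, it is Borel on $[0,T]\times\Omega_0$ for a Borel set $\Omega_0\subseteq\Omega$ such that $\Omega\setminus\Omega_0$ is null.

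A \emph{portfolio} with cash $c$ and shares $h\in\R^d$ is identified with the affine function $a(y)=c+h\cdot y$. We write $\|a\|$ for the largest absolute value of its coefficients, so that $|a|\le\|a\|w$ on $G$. At the price $s$ its liquidation value is $\min_{K(s)}a$, and it can be exchanged for $a'$ exactly when $a'\le a$ on $K(s)$. A \emph{strategy} on $\Omega$ with initial capital $x$ is a measurable portfolio-valued map $(t,\omega)\mapsto a_t(\omega)$ such that
\begin{itemize}
\item[(S1)] $a_t(\omega)$ depends only on $(t,\omega^{t-})$;
\item[(S2)] for every $\omega$, the set $[0,T]$ splits into finitely many intervals, possibly single points, on which $a_\cdot(\omega)$ is constant;
\item[(S3)] $a_t\le a_{t-}$ on $K(\omega_{t-})$ for $t\le T$, where $a_{0-}:=x$, and $a_{t+}\le a_t$ on $K(\omega_t)$ for $t<T$.
\end{itemize}
As in \cite{CS}, one may trade immediately before and immediately after a given time. The strategy \emph{superhedges} $f$ if $a_T(\omega)\ge f(\omega)$ on $K(\omega_T)$ for all $\omega\in\Omega$. The infimum of the corresponding initial capitals is $\pi_\Omega(f)$.

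A \emph{model}, or consistent price system, is a pair $(S,M)$ of adapted c\`adl\`ag processes on some filtered probability space such that $S$ has paths in $D$, $M$ is a martingale and $M_t\in K(S_t)$ for all $t$. We denote by $\cM(\Omega)$ the set of the resulting laws of $S$ that are concentrated on $\Omega$.

A \emph{tree from time $t$} is a finite family $(q_j,\xi_j,y_j)$ in $(0,1]\times D\times G$ such that $\sum_jq_j=1$, the paths $\xi_j$ agree on $[0,t)$, and
\begin{equation}\label{eq:tree}
\sum_{l\in I(j,u)}q_ly_l\Big/\sum_{l\in I(j,u)}q_l\ \in K(\xi_j(u))\quad\text{for all $j$ and $u\in[t,T]$},
\end{equation}
where $I(j,u):=\{l:\xi_l=\xi_j\text{ on }[0,u]\}$. By right-continuity and convexity, it is enough to check \eqref{eq:tree} for rational $u$ and for $u=T$. So it is a Borel condition. A tree from time $0$ is a model, with $M$ the right-continuous version of the averages in \eqref{eq:tree}. The laws $\sum_jq_j\delta_{\xi_j}$ of such trees with paths in $\Omega$ form $\cM_0(\Omega)$. Drawing a tree at random at time $0$ again gives a model, which we call a \emph{mixed tree}.

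We consider claims $f:\Omega\to\R$ satisfying
\begin{equation}\label{eq:lower}
f(\omega)\ge-C(1+\|\omega\|)\quad\text{for some constant }C\ge0,
\end{equation}
and put $\ang{f,Q}=-\infty$ if $f^-$ is not integrable.

\begin{lemma}\label{lem:weak}
Let $\Omega$ be stable, and let $f$ be universally measurable and satisfy \eqref{eq:lower}. If a strategy with initial capital $x$ superhedges $f$, then
\begin{equation}\label{eq:solv}
a_t(\omega)\ge f(\omega^t)\text{ on }K(\omega_t),\qquad a_t(\omega)\ge f(\omega^{t-})\text{ on }K(\omega_{t-}),
\end{equation}
and $\ang{f,Q}\le x$ for all $Q\in\cM(\Omega)$.
\end{lemma}

\begin{proof}
Along $\omega^t$, the portfolio at time $t$ is $a_t(\omega)$, and all later trades lower it on $K(\omega_t)$. The same argument applies to $\omega^{t-}$. This gives \eqref{eq:solv}.

Let $(S,M)$ be a model with law $Q$. We may assume the usual conditions. Choose a Borel set $\Omega_0$ of full measure on which $a$ is Borel. By (S1) and Lusin's separation theorem, $a_t(\omega)=A(t,\omega^{t-})$ on $\Omega_0$ for a Borel map $A$. Hence $a_t(S)$ is predictable. Its share component $h$ has step paths, so it is $M$-integrable and $\int h\,dM$ is the corresponding finite sum. Since $M_{t-}\in K(S_{t-})$ and $M_t\in K(S_t)$, (S3) yields
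\[
a_t(S)(M_t)\le x+\int_0^th\,dM.
\]
Let $\tau=\inf\{t:|M_t|>R\}$. By \eqref{eq:lower} and \eqref{eq:solv}, the integral stopped at $\tau$ has an integrable lower bound. It is therefore a supermartingale \cite{AS}. With a constant $C'$ independent of $R$, we get
\[
x\ge\E\big[f(S)1_{\{\tau>T\}}\big]-C'\,\E\big[w(M_\tau)1_{\{\tau\le T\}}\big].
\]
The last expectation equals $\E[w(M_T)1_{\{\tau\le T\}}]$, which tends to $0$ as $R\to\infty$.
\end{proof}

For $t<u$ put $K_{t,u}(\omega):=\bigcap_{t\le r<u}K(\omega_r)$. A \emph{supersolution} on $\Omega$ is a family of functions $U_t(\omega,\cdot):G\to[-\infty,\infty]$ such that
\begin{itemize}
\item[(U1)] $U_t(\omega,\cdot)$ has a convex hypograph and depends only on $(t,\omega^{t-})$;
\item[(U2)] $U_t(\omega,\cdot)\ge U_u(\omega,\cdot)$ on $K_{t,u}(\omega)$ for $t<u$;
\item[(U3)] $U_t(\omega,\cdot)\ge-C(1+\|\omega^{t-}\|)$ on $K(\omega_{t-})$ for a constant $C\ge0$;
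\item[(U4)] for each Borel probability measure on $D$, there is an analytic $\Omega_0\subseteq\Omega$ such that $\Omega\setminus\Omega_0$ is null and $U$ is upper semianalytic on $[0,T]\times\Omega_0\times G$.
\end{itemize}
Upper semianalytic means that the sets $\{U>c\}$ are analytic. The next result is the core of the paper.

\begin{proposition}\label{prop:track}
Let $U$ be a supersolution on $\Omega$ with $U_0\le x$ on $K(s_0)$. For every $x'>x$ there is a strategy on $\Omega$ with initial capital $x'$ such that $a_t(\omega)\ge U_t(\omega,\cdot)$ on $G$ for all $t$ and $\omega$.
\end{proposition}

\begin{proof}
We work along a fixed $\omega$ and measure the shortfall of a portfolio $b$ by
\[
\rho_t(b):=\sup_{y\in G}\frac{U_t(\omega,y)-b(y)}{w(y)},\qquad \rho_{t+}(b):=\limsup_{u\downarrow t}\rho_u(b).
\]
Both functions are convex in $b$ and satisfy $\rho(b)\le\rho(b')+\|b-b'\|$.

\emph{Step 1.} We first establish two facts.
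\begin{itemize}
\item[(A)] If $L\subseteq K(\omega_{t-})$ is convex with non-empty interior and $b\ge U_t$ on $L$, there is a portfolio $b'$ with $\rho_t(b')\le0$ and $b'\le b$ on $L$.
\item[(B)] If $t<T$ and $\rho_t(b)\le0$, there is a portfolio $b'$ with $\rho_{t+}(b')\le0$ and $b'\le b$ on $K(\omega_t)$.
\end{itemize}
For (A), separate the hypograph of $U_t$ from the open convex set $\{(y,r):y\in\operatorname{int}L,\ r>b(y)\}$. By (U3), the projections of both sets contain $\operatorname{int}L$. So the separating hyperplane is the graph of an affine function, which we take as $b'$.

For (B), choose $v>t$ so that $L=K_{t,v}(\omega)$ has non-empty interior. We look for portfolios $b_u$, $u\in[t,v]$, with
\[
b_t=b,\qquad\rho_u(b_u)\le0,\qquad b_{u'}\le b_u\text{ on }K_{u,u'}(\omega)\text{ for }u<u'.
\]
For finitely many times they are obtained successively from (U2) and (A). They lie in the compact set of affine functions between $-C(1+\|\omega\|)$ and $b$ on $L$. By Tychonoff's theorem, the whole family exists. It is monotone on $L$, so $b':=\lim_{u\downarrow t}b_u$ exists, and $\rho_u(b')\le\|b'-b_u\|\to0$. Every interior point of $K(\omega_t)$ belongs to $K_{t,u}(\omega)$ for $u$ close to $t$. Hence $b'\le b$ on $K(\omega_t)$.

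In both facts the possible $b'$ form a closed convex set. We always select its element of least Euclidean norm.

\emph{Step 2.} Fix $\eta\in(0,1/2]$. We construct times $\tau_k$, portfolios $b_k$ with $\rho_{\tau_k+}(b_k)\le0$, and numbers $r_k>0$ and $c_k,V_k\ge0$. The investor holds
\[
a_t=b_k+2r_kw+c_k\quad\text{for }t\in(\tau_k,\tau_{k+1}).
\]
The buffer $2r_kw$ allows trades to be postponed, and the cash $c_k$ pays for the resulting losses.

Put $\tau_0=0$, $r_0=\eta$, $c_0=4\eta$ and $V_0=0$. By (A) there is a $b$ with $\rho_0(b)\le0$ and $b\le x$ on $K(s_0)$. Set $a_0=b+2\eta w+4\eta$, which can be bought with $x'$ if $\eta$ is small. Obtain $b_0$ from $b$ by (B).

Given the data of step $k$ with $\tau_k<T$, define
\[
s_k=\omega_{\tau_k},\qquad B_k=|b_k(s_k)|+C(1+2\|\omega^{\tau_k}\|),\qquad\theta_k=\eta(1+V_k+B_k)^{-2},
\]
\[
\tau=\tau_{k+1}=\inf\{t>\tau_k:\rho_t(b_k)>r_k\text{ or }\delta(s_k,\omega_t)>\theta_k\}\wedge T.
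\]
Then $\tau>\tau_k$. By \eqref{eq:box}, the set $L_k:=K_{1-\theta_k}(s_k)$ is contained in $K_{\tau_k,\tau}(\omega)$ and in $K(\omega_{\tau-})$. On $L_k$ one has $U_\tau\le U_t\le b_k+\rho_t(b_k)w$ for $t\in(\tau_k,\tau)$. Letting $t\downarrow\tau_k$ gives $U_\tau\le b_k$ there. We distinguish three cases:
\begin{itemize}
\item[(I)] $\rho_\tau(b_k)>r_k$;
\item[(II)] $\rho_\tau(b_k)\le r_k$ and $\delta(s_k,\omega_\tau)\le\theta_k$;
\item[(III)] $\rho_\tau(b_k)\le r_k$ and $\delta(s_k,\omega_\tau)>\theta_k$.
\end{itemize}
In cases (I) and (II), obtain $b_k'$ from $b_k$ by (A) at time $\tau$ with $L=L_k$. Put $v_k=(b_k-b_k')(s_k)$ and $r_{k+1}=r_k$. Then $0\le v_k\le B_k$ by (U3). In case (III), put $b_k'=b_k+r_kw$, $v_k=0$ and $r_{k+1}=r_k/2$. In all cases $\rho_\tau(b_k')\le0$, and we set
\[
V_{k+1}=V_k+v_k,\qquad c_{k+1}=c_k-4\theta_kv_k,\qquad a'=b_k'+2r_{k+1}w+c_{k+1}.
\]
The cash reserve stays non-negative because
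\[
\sum_k\theta_kv_k\le\eta\sum_k\frac{V_{k+1}-V_k}{(1+V_{k+1})^2}\le\eta.
\]

In cases (I) and (II), the affine function $b_k-b_k'$ is non-negative on $K_{1-\theta_k}(s_k)$ and equals $v_k$ at the center. On $K_{1+\theta_k}(s_k)$ it is therefore at least $-2\theta_kv_k/(1-\theta_k)\ge-4\theta_kv_k$, so that $a'\le a_{\tau-}$ there. By \eqref{eq:box}, this set contains $K(\omega_{\tau-})$, and in case (II) it also contains $K(\omega_\tau)$. In case (III), $a'=a_{\tau-}$.

Define $a_\tau=a'$ in case (I), and $a_\tau=a_{\tau-}$ otherwise. If $\tau<T$, obtain $b_{k+1}$ from $b_k'$ by (B). Then $a_{\tau+}\le a'\le a_\tau$ on $K(\omega_\tau)$. So (S3) holds, and $a_t\ge U_t$ for all $t\le\tau$.

\emph{Step 3.} We show that $\tau_k=T$ after finitely many steps. Otherwise the $\tau_k$ increase strictly to some $\sigma\le T$, and $s_k\to\omega_{\sigma-}$. For large $k$, the sets $L_k\supseteq K_{1/2}(s_k)$ contain a fixed ball around $\omega_{\sigma-}$. On this ball,
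\[
b_k+2r_kw\ \ge\ b_k'+2r_{k+1}w\ \ge\ b_{k+1}+2r_{k+1}w,\qquad b_k'\ge-C(1+\|\omega\|).
\]
The norm of an affine function that is non-negative on the ball is bounded by a fixed multiple of its value at the center. As $(r_k)$ is decreasing, it follows that
\begin{equation}\label{eq:var}
\sum_k\big(\|b_k-b_k'\|+\|b_k'-b_{k+1}\|\big)<\infty.
\end{equation}
Hence $(V_k)$ and $(B_k)$ are bounded, and $\inf_k\theta_k>0$. So for large $k$ one has $\delta(s_k,\omega_t)<\theta_k$ on all of $[\tau_k,\sigma)$. From then on case (III) does not occur, $r_k$ equals a constant $r>0$, and the definition of $\tau_{k+1}$ gives
\[
r\le\rho_{\tau_{k+1}}(b_k)\vee\rho_{\tau_{k+1}+}(b_k)\le\|b_k-b_k'\|\vee\|b_k-b_{k+1}\|.
\]
This contradicts \eqref{eq:var} and proves (S2).

\emph{Step 4.} Suppose two paths agree on $[0,t)$. By induction, they have the same data at all steps with $\tau_k<t$. Let $k$ be the last such step. If $\rho_t(b_k)\le r_k$, then $a_t=a_{t-}$ on both paths. Otherwise $\tau_{k+1}=t$ and case (I) applies on both, and $a_t$ is determined by $U_t$ and the data of step $k$. This proves (S1).

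On a set $\Omega_0$ as in (U4), the functions $\rho_t(b)$ and $\rho_{t+}(b)$ are upper semianalytic in $(t,\omega,b)$, since projections of analytic sets are analytic. For the same reason, $\tau_{k+1}$ is a universally measurable function of $\omega$ and the data of step $k$. The sets in (A) and (B) are sublevel sets of functions that are continuous in $b'$ and universally measurable in the other variables. So their elements of least norm are universally measurable. By induction, all data are universally measurable in $\omega$, and they become Borel once a null set is removed.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega$ be analytic and stable. For every upper semianalytic $f:\Omega\to\R$ satisfying \eqref{eq:lower},
\[
\pi_\Omega(f)=\sup_{Q\in\cM(\Omega)}\ang{f,Q}=\sup_{Q\in\cM_0(\Omega)}\ang{f,Q}.
\]
\end{theorem}

\begin{proof}
Let $x$ be the last supremum. By Lemma \ref{lem:weak}, it remains to prove $\pi_\Omega(f)\le x$ when $x<\infty$. Define $U_t(\omega,y)$ as the supremum of $\sum_jq_jf(\xi_j)$ over all trees from time $t$ such that $\xi_j\in\Omega$, $\xi_j=\omega$ on $[0,t)$ and $\sum_jq_jy_j=y$.

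A convex combination of two trees with the same past before $t$ is again a tree, because the spreads are convex. This gives (U1). A tree from time $u$ that continues $\omega$ and has its mean in $K_{t,u}(\omega)$ is also a tree from time $t$. This gives (U2). The trees consisting of the single path $\omega^{t-}$ give (U3). The sets $\{U>c\}$ are projections of analytic sets, which gives (U4). Moreover, $U_0\le x$, and $U_T(\omega,\cdot)\ge f(\omega)$ on $K(\omega_T)$. So Proposition \ref{prop:track} provides a superhedge from every $x'>x$.
\end{proof}

Stability can be replaced by the usual solvency requirement. For $f\ge0$, a \emph{solvent hedge} on $\Omega$ is a strategy that superhedges $f$ and satisfies $a_t(\omega)\ge0$ on $K(\omega_{t-})\cup K(\omega_t)$ for all $t$ and $\omega\in\Omega$. Let $\pi^+_\Omega(f)$ be the infimum of the initial capitals of solvent hedges.

\begin{corollary}\label{cor:solv}
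For every analytic $\Omega\subseteq D$ and every Borel $f:D\to\R_+$,
\[
\pi^+_\Omega(f)=\sup_{Q\in\cM(\widehat\Omega)}\ang{f1_\Omega,Q}=\sup_{Q\in\cM_0(\widehat\Omega)}\ang{f1_\Omega,Q}.
\]
\end{corollary}

\begin{proof}
Both suprema equal $\pi_{\widehat\Omega}(f1_\Omega)$ by Theorem \ref{thm:main}, and this is at least $\pi_\Omega^+(f)$ by \eqref{eq:solv}.

Conversely, let $a$ be a solvent hedge with initial capital $x$, and let $Q\in\cM_0(\widehat\Omega)$. Choose a finite $F\subseteq\Omega$ with $Q(\widehat F)=1$ and $Q(\Omega\setminus F)=0$. For $\xi\in\widehat F$, let $u$ be the largest time such that $\xi$ agrees on $[0,u)$ with some $\omega\in F$, and put $a_t(\xi):=a_{t\wedge u}(\omega)$. This defines a strategy on $\widehat F$ which agrees with the given one on $F$.

Each $\xi\in\widehat F$ arises by stopping some $\omega'\in F$ at a time $t\le u$. If $t=u$, then $a_T(\xi)=a_t(\omega')$ and $\xi_T\in\{\omega'_{t-},\omega'_t\}$. If $t<u$, then $a_T(\xi)=a_u(\omega)$ and $\xi_T=\omega_{u-}$. In both cases $a_T(\xi)\ge0$ on $K(\xi_T)$. So $f1_F$ is superhedged on $\widehat F$, and Lemma \ref{lem:weak} gives $\ang{f1_\Omega,Q}\le x$.
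\end{proof}

\section{Marginal constraints and families of priors}\label{sec3}

Both extensions in this section rest on a minimax lemma, which we prove by the capacitability method of \cite{Kel,BK}. Recall that a \emph{medial limit} is a linear functional $\Lambda$ on $\ell^\infty$, lying between $\liminf$ and $\limsup$, with the following property. For every uniformly bounded sequence $(g_k)$ of universally measurable functions on a Polish space, the function $g=\Lambda(g_k)$ is universally measurable, and $\ang{g,\mu}=\Lambda(\ang{g_k,\mu})$ for all finite Borel measures $\mu$. Medial limits exist under the continuum hypothesis \cite{Mey}.

Let $Z$ be a Polish space, and let $ca^+(Z)$ be the space of finite Borel measures on $Z$ with the weak topology. Let $E$ be a non-empty analytic set, and let $e\mapsto(r_e,\mu_e,\nu_e)$ be a Borel map from $E$ to $\R\times ca^+(Z)^2$. Put
\[
F_e(g):=r_e-\ang{g,\mu_e}+\ang{g,\nu_e}.
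\]
We let $m$ range over the probability measures on $E$ under which $|r_e|+\mu_e(Z)+\nu_e(Z)$ is essentially bounded, and denote the $m$-averages by $r_m,\mu_m,\nu_m$.

\begin{lemma}\label{lem:minimax}
Assume either that $\nu_e$ does not depend on $e$ and $\mathcal G$ is the set of Borel functions $Z\to[0,1]$, or that a medial limit exists and $\mathcal G$ is the set of universally measurable functions $Z\to[0,1]$. Then
\[
\min_{g\in\mathcal G}\sup_{e\in E}F_e(g)=\sup_m\inf_{g\in\mathcal G}\int F_e(g)\,m(de)=\sup_m\big(r_m-(\mu_m-\nu_m)^+(Z)\big).
\]
\end{lemma}

\begin{proof}
The second equality and the inequality $\ge$ in the first are clear. By parametrizing the graph of the given map, we may assume that $E=\N^\N$ and that the map is continuous. For $A\subseteq E$ put $c(A)=\inf_{g\in\mathcal G}\sup_{e\in A}F_e(g)$.

For compact $A$, apply the minimax theorem \cite{Fan} to the probability measures on $A$ and the continuous functions $g:Z\to[0,1]$. It shows that $c(A)$ is the maximum of $r_m-(\mu_m-\nu_m)^+(Z)$ over the measures $m$ on $A$, and that continuous $g$ suffice in the definition of $c(A)$. Consequently, $c(A)$ is the infimum of $c(O)$ over the open sets $O\supseteq A$.

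For every sequence $(g_k)$ in $\mathcal G$ there is a $g\in\mathcal G$ with $F_e(g)\le\limsup_kF_e(g_k)$ for all $e$. In the second case, take the medial limit. In the first, take convex combinations of $g_k,g_{k+1},\dots$ that converge almost everywhere for the fixed measure $\nu_e$, let $g$ be their upper limit, and apply Fatou's lemma under $\mu_e$. It follows that $c$ is continuous along increasing sequences of sets, and that the infimum in $c(E)$ is attained.

Thus $\exp c$ is a capacity. By Choquet's theorem \cite[Theorem 30.13]{Kec}, $c(E)$ is the supremum of $c(A)$ over the compact sets $A$.
\end{proof}

We first add options. Fix maturities $0=t_0<t_1<\dots<t_N=T$ and probability measures $\nu_1,\dots,\nu_N$ on $G$ with finite first moments. Write $\oplus g(\omega)=\sum_{n=1}^Ng_n(\omega_{t_n})$ and consider the semi-static superhedging price
\[
\phi(f):=\inf\Big\{\pi_\Omega(f-\oplus g)+\sum_{n=1}^N\ang{g_n,\nu_n}:\ g_n\text{ Borel and }g_n/w\text{ bounded}\Big\}.
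\]
Let $\mathcal U$ be the set of upper semianalytic $f:\Omega\to\R$ with $|f(\omega)|\le C\sum_{n=1}^Nw(\omega_{t_n})$ for some $C$. If $Q_n$ denotes the law of $\omega_{t_n}$ under $Q$, we measure the calibration error by
\[
\Delta(Q):=\sum_{n=1}^N\ang{w,(Q_n-\nu_n)^+}.
\]
If $\Delta(Q^k)\to0$, then $Q^k_n\to\nu_n$ in total variation. Since $(\nu_n-Q_n^k)^+\le\nu_n$, it follows that
\begin{equation}\label{eq:wtv}
\ang{w,|Q^k_n-\nu_n|}\to0.
\end{equation}
The following formula is an analogue of the relaxed transport duality of \cite{BLS}.

\begin{proposition}\label{prop:relax}
Let $\Omega$ be analytic and stable. Then for all $f\in\mathcal U$,
\[
\phi(f)=\lim_{\eta\downarrow0}\ \sup\{\ang{f,Q}:Q\in\cM(\Omega),\ \Delta(Q)\le\eta\}.
\]
The limit does not change if only mixed trees are admitted.
\end{proposition}

\begin{proof}
The inequality $\ge$ follows from Lemma \ref{lem:weak} and \eqref{eq:wtv}. For the converse, fix $L>0$. Let $E$ consist of the pairs of a tree in $\Omega$ from time $0$, with law $Q$, and a number $r_e<\ang{f,Q}$. Let $Z$ be the disjoint union of $N$ copies of $G$. On the $n$-th copy, put $\mu_e=Lw\,Q_n$ and $\nu_e=Lw\,\nu_n$. Theorem \ref{thm:main} and Lemma \ref{lem:minimax}, applied to options $0\le g_n\le Lw$, give
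\[
\phi(f)\le\sup\{\ang{f,Q}-L\Delta(Q):Q\text{ is the law of a mixed tree in }\Omega\}.
\]
Since $\ang{f,Q}\le C\sum_n\ang{w,\nu_n}+C\Delta(Q)$, the supremum over the laws with $\Delta(Q)>\eta$ tends to $-\infty$ as $L\to\infty$.
\end{proof}

We now turn to a non-empty analytic set $\cP$ of probability measures on $D$. For a Borel claim $f:D\to\R_+$, the quasi-sure superhedging price is
\[
\pi_\cP(f):=\inf\{\pi^+_\Omega(f):P(\Omega)=1\text{ for all }P\in\cP\}.
\]
We write $\pi_P$ if $\cP=\{P\}$. Let $\operatorname{mix}\cP$ be the set of all mixtures $\int P\,m(dP)$ of elements of $\cP$. Let $\cM_P$ be the set of $Q\in\cM(D)$ such that $Q(\widehat\Omega)=1$ for every Borel set $\Omega$ with $P(\Omega)=1$. For such $Q$, denote by $Q^P$ its absolutely continuous part with respect to $P$. The singular part lives on stopped paths and accounts for the solvency constraint; compare the killed measures in \cite{BBKN}.

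\begin{theorem}\label{thm:qs}
Let $f:D\to\R_+$ be Borel.
\begin{itemize}
\item[{\rm(i)}] For every probability measure $P$ on $D$, one has $\pi_P(f)=\sup_{Q\in\cM_P}\ang{f,Q^P}$.
\item[{\rm(ii)}] If a medial limit exists, then for every non-empty analytic $\cP$,
\[
\pi_\cP(f)=\sup_{P\in\operatorname{mix}\cP}\pi_P(f)=\sup_{P\in\operatorname{mix}\cP}\ \sup_{Q\in\cM_P}\ang{f,Q^P}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) In the definition of $\pi_P$ one may restrict to Borel sets $\Omega$. So the inequality $\ge$ follows from Corollary \ref{cor:solv}.

Assume that the supremum $x$ is finite. Let $E_1$ consist of the trees $(q_j,\xi_j,y_j)$ from time $0$, together with paths $\zeta_j\in D$, such that $\xi_j$ is a stopped version of $\zeta_j$ and
\begin{equation}\label{eq:badtree}
\sum_jq_jf(\xi_j)1_{\{\xi_j=\zeta_j\}}>x.
\end{equation}
This set is analytic. On it, put $(r_e,\mu_e,\nu_e)=(1,\sum_j\delta_{\zeta_j},P)$. Form $E$ by adding one point with the triple $(0,0,P)$.

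Suppose that the value in Lemma \ref{lem:minimax} is positive. Then $m(E_1)>(\mu_m-P)^+(D)$ for some $m$. Let $N_0$ be a $P$-null set carrying the singular part of $\mu_m$. Since $m(E_1)>\mu_m(N_0)$, the elements of $E_1$ with all $\zeta_j$ outside $N_0$ have positive mass. Condition $m$ on them. Then each $\zeta_j$ has a law that is absolutely continuous with respect to $P$. The law $Q$ of the resulting mixed tree belongs to $\cM_P$, and \eqref{eq:badtree} gives $\ang{f,Q^P}>x$. This is a contradiction.

Hence there is a Borel $g\ge0$ with $\ang{g,P}=0$ and $\sum_jg(\zeta_j)\ge1$ on $E_1$. Put $\Omega=\{g=0\}$. For a tree in $\widehat\Omega$ one can choose all $\zeta_j$ in $\Omega$, with $\zeta_j=\xi_j$ whenever $\xi_j\in\Omega$. Then \eqref{eq:badtree} fails. So Corollary \ref{cor:solv} gives $\pi^+_\Omega(f)\le x$.

(ii) A set of full measure for all $P\in\cP$ has full measure for all mixtures. In view of (i), it remains to prove $\pi_\cP(f)\le x$, where $x:=\sup_{P\in\operatorname{mix}\cP}\pi_P(f)$ is finite.

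We begin with an a priori bound. For $\xi\in D$, put $u_0=0$ and
\[
u_{j+1}=\inf\{u>u_j:\delta(\xi_{u_j},\xi_u)>1/2\}\wedge T.
\]
Let $n$ be the least integer such that $u_n=T$ and $\xi$ takes values in $[1/n,n]^d$. As long as the price follows $\xi$, a solvent hedge satisfies $0\le a_u\le a_{u_j}$ on $K_{1/2}(\xi_{u_j})$ for $u\in(u_j,u_{j+1}]$. So on each of these intervals its norm grows at most by a factor depending only on $n$. Hence there is a Borel function $\beta:D\to[1,\infty)$ such that
\[
\|a_t(\omega)\|\le\beta(\omega^{t-})
\]
for every solvent hedge with initial capital at most $x+1$.

Let $Z$ be the disjoint union of $D$ and $\{0,\dots,d\}\times[0,T]\times D$. To a function $g:Z\to[0,1]$ associate the portfolios $a_t(\omega)$ with coefficients $\beta(\omega^{t-})(2g(i,t,\omega^{t-})-1)$. Consider the inequalities
\begin{equation}\label{eq:LP}
\begin{aligned}
a_0(y)&\le x,&&y\in K(s_0),\\
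a_u(\omega)(y)&\le a_t(\omega)(y),&&t<u,\ y\in K_{t,u}(\omega),\\
0&\le a_t(\omega)(y),&&y\in K(\omega_{t-})\cup K(\omega_t),\\
f(\omega)&\le a_T(\omega)(y),&&y\in K(\omega_T).
\end{aligned}
\end{equation}
They are indexed by a Borel set of parameters $e$, each of which includes a path $\omega$. Each inequality reads $\Gamma_e(g)\le0$, where $\Gamma_e$ is an affine function of finitely many values of $g$. After dividing by a Borel function of $e$ that is at least $1$, we may assume $\Gamma_e\le1$. Apply Lemma \ref{lem:minimax} to the functions
\[
F_e(g)=\Gamma_e(g)-g(\omega)\qquad\text{together with}\qquad F_P(g)=\ang{g|_D,P},\quad P\in\cP.
\]

Given $m$, let $P\in\operatorname{mix}\cP$ be the normalized mixture defined by its restriction to $\cP$. If this restriction vanishes, take any $P\in\cP$. For $\eta\in(0,1)$, choose a Borel solvent hedge with initial capital $x+\eta$ on a Borel set $\Omega_0$ with $P(\Omega_0)=1$. As in Lemma \ref{lem:weak}, it is a Borel function of $(t,\omega^{t-})$. By the a priori bound, it is the family of portfolios associated on $\Omega_0$ to some Borel $g$ with $g|_D=1_{D\setminus\Omega_0}$. For this $g$, all the above functions are at most $\eta$, $m$-almost everywhere.

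So the value in Lemma \ref{lem:minimax} is at most $0$. Let $g$ be a minimizer and $\Omega=\{\omega\in D:g(\omega)=0\}$. Then $P(\Omega)=1$ for all $P\in\cP$, and \eqref{eq:LP} holds on $\Omega$.

The functions $U_t(\omega,\cdot):=a_t(\omega)$ satisfy (U1)--(U3) on $\Omega$. We check (U4). On a small one-sided neighborhood of any time, $a_\cdot(\omega)$ is bounded and monotone on a fixed ball. So it has one-sided limits, and (S3) holds. Given a probability measure, remove a null set so that $a_t$ is Borel for all rational $t$. Then $a_{t-}$ and $a_{t+}$ are jointly Borel. Let $J$ be the set of $(t,\omega)$ such that $t\in\{0,T\}$, or $\omega_{t-}\ne\omega_t$, or $a_{t-}\ne a_{t+}$. Outside $J$, (S3) forces $a_t=a_{t-}$. The Borel set $J$ has countable sections, so it is a countable union of Borel graphs \cite[Theorem 18.10]{Kec}. Along each graph, $a$ is universally measurable, and hence Borel outside a further null set. This proves (U4).

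Proposition \ref{prop:track} now gives a solvent hedge on $\Omega$ from every $x'>x$.
\end{proof}

\begin{remark}\label{rem:splif}
The hedges in (ii) cannot in general be taken Borel. Let $d=1$, $s_0=1$, $\eps_1=1/10$, and let $u_n>0$ increase strictly to $T$. Encode $z\in\{0,1\}^\N$ by a path that equals $1$ before $u_1$ and
\begin{equation}\label{eq:code}
\omega_t=1+\eps_12^{-n}z_n\quad\text{for }t\in[u_n,u_{n+1}).
\end{equation}
Let $\cP$ consist of the laws under which either $z_n\to1$ in probability and $\omega_T=2$, or $z_n\to0$ in probability and $\omega_T=1/2$. Under every mixture $P$, the final jump is almost surely a function of $z$. Buying or selling half a share just before $T$ therefore gives $\pi_P(1)\le0.9$. On the other hand, $1\in K(\omega_t)$ for $t<T$. So for any hedge of the claim $1$ with initial capital less than $1$, the sign of the last share position identifies the limit of $(z_n)$. By Blackwell's theorem \cite{Bla}, no Borel function of $z$ does this under all $P\in\cP$.
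\end{remark}

\section{Martingale transport duality}\label{sec4}

In this section $\Omega$ is one of three stable sets: $D$, the set $D_c$ of continuous paths, or the set $D_0$ of paths that are constant on each $[t_{n-1},t_n)$. The last one describes discrete time. Put $\nu_0=\delta_{s_0}$ and
\[
\cM(\nu):=\{Q\in\cM(\Omega):Q_n=\nu_n\text{ for }n=1,\dots,N\}.
\]
We call the marginals \emph{strictly consistent} if, for some $\alpha\in[0,1)$, there are a martingale $(M_n)_{n=0}^N$ and random vectors $S_n\sim\nu_n$ with $M_n\in K_\alpha(S_n)$. By Strassen's theorem \cite{Str}, this holds with $\alpha=0$ if $\nu_0,\dots,\nu_N$ increase in convex order.

\subsection{Convex test functions}

Let $\mathcal X$ be the set of tuples $\chi=(\chi_1,\dots,\chi_N)$ of Lipschitz convex functions on $\R^d$. With $\chi_0=\chi_{N+1}=0$, define
\[
\psi_n(s):=\max_{K(s)}(\chi_n-\chi_{n+1}),\quad n=0,\dots,N,\qquad c(\chi):=\sum_{n=0}^N\ang{\psi_n,\nu_n}.
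\]
The $\psi_n$ are continuous and of linear growth. Let $\Gamma=\{(s,y)\in G^2:y\in K(s)\}$. The first lemma is a version of Strassen's theorem in which additional mass $\sigma_n$ enters before maturity $n$; see \cite{GG} for related results on the line.

\begin{lemma}\label{lem:glue}
Let $\lambda_0,\dots,\lambda_N$ and $\sigma_1,\dots,\sigma_N$ be finite measures on $G$ with finite first moments such that
\[
\sum_{n=1}^N\ang{\chi_n,\sigma_n}\le\sum_{n=0}^N\ang{\psi_n,\lambda_n}\quad\text{for all }\chi\in\mathcal X.
\]
Then there are measures $\gamma_n$ on $\Gamma$, with first marginal $\lambda_n$ and second marginal $m_n$, and probability kernels $\kappa_n$ from $G$ to $\Gamma$ with the following properties. For $n\ge1$ one has $(m_{n-1}+\sigma_n)\kappa_n=\gamma_n$, and the second coordinate has mean $y$ under $\kappa_n(y,\cdot)$.
\end{lemma}

\begin{proof}
The tuples $(\gamma_n)$ with first marginals $(\lambda_n)$ form a convex, weakly compact set, on which integrals of continuous functions of linear growth are continuous. For each $\chi$, the maximum over this set of
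\[
\sum_{n=0}^N\ang{\chi_n-\chi_{n+1},m_n}-\sum_{n=1}^N\ang{\chi_n,\sigma_n}=\sum_{n=1}^N\ang{\chi_n,m_n-m_{n-1}-\sigma_n}
\]
is non-negative by assumption. By the minimax theorem, one tuple works for all $\chi$. Then $m_{n-1}+\sigma_n$ is dominated by $m_n$ in convex order. Compose the martingale kernel from Strassen's theorem with the conditional law of $s$ given $y$ under $\gamma_n$.
\end{proof}

A model that is in the state $(s,y)\in\Gamma$ at a time $u\in[t_{n-1},t_n)$ can be continued in $\Omega$ so that its state $(s',y')$ at $t_n$ has law $\kappa_n(y,\cdot)$. In $D$ and $D_0$, it waits and jumps at $t_n$. In $D_c$, it proceeds in three stages. First $S$ moves linearly from $s$ to $y$ while $M$ rests. Then $S=M$ follows a continuous martingale from $y$ to $y'$; for this, write $y'$ as a Borel function of $y$ and the terminal value of an independent Brownian motion, and take conditional expectations. Finally $S$ moves linearly from $y'$ to $s'$ while $M$ rests. The pair stays in $\Gamma$ because $\Gamma$ is convex.

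\begin{lemma}\label{lem:compact}
Suppose that the marginals are strictly consistent and $\nu_1,\dots,\nu_N$ have full support in $G$. Then $c\ge0$ on $\mathcal X$, and the set
\[
\mathcal X_1:=\{\chi\in\mathcal X:c(\chi)\le1\text{ and }\chi_n(s_0)=0\text{ for all }n\}
\]
is relatively compact for locally uniform convergence on $G$.
\end{lemma}

\begin{proof}
Define $\psi_n^\alpha\le\psi_n$ with $K_\alpha$ in place of $K$. By Jensen's inequality,
\[
\sum_{n=0}^N\ang{\psi_n^\alpha,\nu_n}\ge\sum_{n=1}^N\E[\chi_n(M_n)-\chi_n(M_{n-1})]\ge0.
\]
Hence $c(\chi)\ge\sum_n\ang{\psi_n-\psi_n^\alpha,\nu_n}\ge0$. Convexity of $\chi_n$ and symmetry of $K(s)$ about $s$ give
\begin{align*}
\frac{1-\alpha}2\osc_{K(s)}\chi_n&\le(1-\alpha)\Big(\max_{K(s)}\chi_n-\chi_n(s)\Big)\le\max_{K(s)}\chi_n-\max_{K_\alpha(s)}\chi_n\\
&\le(\psi_n-\psi_n^\alpha)(s)+\osc_{K(s)}\chi_{n+1}.
\end{align*}

Fix $y\in G$ and let $O=\{s:\delta(y,s)<1/2\}$. For $\chi\in\mathcal X_1$ and $n\ge1$ there is an $s\in O$ with $(\psi_n-\psi_n^\alpha)(s)\le1/\nu_n(O)$. Moreover, $K_{1/2}(y)\subseteq K(s)$. So if the functions $\chi_{n+1}$ are uniformly bounded on compact subsets of $G$, the functions $\chi_n$ have uniformly bounded oscillation near each $y$. Being convex and zero at $s_0$, they are then uniformly bounded and equi-Lipschitz on compact subsets of $G$. Backward induction from $\chi_{N+1}=0$ completes the proof.
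\end{proof}

\subsection{Duality for Borel claims}

\begin{theorem}\label{thm:mot}
Let $\Omega$ be $D$, $D_c$ or $D_0$. Suppose that the marginals are strictly consistent and $\nu_1,\dots,\nu_N$ have full support in $G$. Then $\cM(\nu)\ne\emptyset$, and
\[
\phi(f)=\sup_{Q\in\cM(\nu)}\ang{f,Q}\quad\text{for all }f\in\mathcal U.
\]
In particular, this holds for all bounded Borel claims.
\end{theorem}

\begin{proof}
Since $c\ge0$, Lemma \ref{lem:glue} applies with $\lambda_n=\nu_n$ and $\sigma_n=0$. Starting from $\gamma_0$ and following the kernels gives an element of $\cM(\nu)$.

By Proposition \ref{prop:relax}, $\phi(f)$ is at least the supremum, and there are mixed trees with laws $Q^k$ such that $\Delta(Q^k)\to0$ and $\ang{f,Q^k}\to\phi(f)$. By \eqref{eq:wtv}, $f$ is uniformly integrable over these laws and $\cM(\nu)$. So it suffices to prove the following. For every $\eta>0$ and all large $k$, there are $Q\in\cM(\nu)$ and a measure $R$ with
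\begin{equation}\label{eq:goal}
R(\Omega)\ge1-\eta,\qquad R\le Q^k,\qquad R\le(1+\eta)Q.
\end{equation}
All operations below are Borel in the tree, and all masses are averaged over the mixture.

\emph{Step 1.} For a given tree, let $0=u_0<\dots<u_J=T$ consist of the times $t_n$ and the separation times $\inf\{u:\xi_i(u)\ne\xi_l(u)\}$ of its distinct paths. A \emph{node} of generation $j<J$ is a maximal set of indices whose paths agree on $[0,u_{j+1})$. For $j=J$ we require agreement on $[0,T]$; in $D_c$ this last generation adds nothing and is omitted. We also add a root of generation $-1$, which contains all indices.

A node $v$ has mass $q_v=\sum_{l\in v}q_l$ and shadow price $y_v=\sum_{l\in v}q_ly_l/q_v$. For a node of generation $j\ge0$, this is the value of $M$ at $u_j$. For the root, it lies in $K(s_0)$.

We say that a node of generation $j$ \emph{fixes} the maturity $n\ge1$ if $u_j=t_n$ in the cases $D$ and $D_0$, and if $u_{j+1}=t_n$ in the case $D_c$. Such a node determines $S_{t_n}$, and $y_v\in K(S_{t_n})$. The root fixes the maturity $0$. The leaves are the nodes that fix $N$. Let $n(v)\in\{1,\dots,N+1\}$ be the first index not fixed by $v$ or its ancestors.

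For $n\ge1$, choose a Borel set $B^k_n$ such that $Q_n^k\ge(1+\eta)\nu_n$ on $B^k_n$ and $Q^k_n\le(1+\eta)\nu_n$ off it. Then
\[
Q^k_n(B_n^k)\le(1+1/\eta)\Delta(Q^k)\to0.
\]
Let $H=[1/\ell,\ell]^d$, with $\ell$ so large that $K(s_0)\subseteq H$. Call a node \emph{bad} if $y_v\notin H$, or if it fixes some $n\ge1$ with $S_{t_n}\in B_n^k$. Call it \emph{good} otherwise. Optional stopping gives
\[
\mathbb P\Big(\sup_tM^i_t>\ell\Big)\le\frac{2s_0^i}\ell,\qquad
\mathbb P\Big(\inf_tM^i_t<1/\ell\Big)\le\mathbb P(M^i_T\le\ell^{-1/2})+\ell^{-1/2}.
\]
Since $M_T\in K(S_T)$, \eqref{eq:wtv} shows that the laws of $M_T$ are tight in $G$ and uniformly integrable. We can therefore fix $\ell$ such that for all large $k$,
\begin{equation}\label{eq:rare}
\E\big[w(M_T)\,1_{\{\text{a bad node is visited}\}}\big]\le\eta/2.
\end{equation}

\emph{Step 2.} We prune each tree, starting from the root. At a good node $v$ that is not a leaf, put
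\[
\beta=\sum_{v'}\frac{q_{v'}}{q_v},\qquad z=\sum_{v'}\frac{q_{v'}}{q_v}\,y_{v'},\qquad p=1\wedge(\beta+|z|),
\]
where the sums run over the bad children of $v$. If there are any, delete them and multiply the transition probabilities to the good children by $1-p$. Assign the freed probability $p+(1-p)\beta\in[p,2p]$ to a new terminal child of $v$, called a \emph{source}, with index $n(v)$ and shadow price
\[
\bar y=\frac{py_v+(1-p)z}{p+(1-p)\beta}.
\]
This is the average shadow price of the removed mass. So the martingale property is preserved, and the good nodes keep their shadow prices. Moreover, $\bar y$ lies in the compact set $H':=[1/(2\ell),\ell+1]^d$.

Let $\sigma_n^k$ be the distribution of $\bar y$ over the sources with index $n$. Let $\mu^k_n$ be the distribution of $S_{t_n}$ over the remaining nodes that fix $n$, and $R$ the distribution of the path over the remaining leaves. All three are taken with the new masses. Then $\mu_0^k=\nu_0$, and
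\begin{equation}\label{eq:mass}
\mu_n^k\le(1+\eta)\nu_n,\qquad\mu^k_{n-1}(G)=\mu^k_n(G)+\sigma_n^k(G),\qquad R\le Q^k.
\end{equation}
The source at $v$ has mass at most $2pq_v\le2\sum_{v'}q_{v'}w(y_{v'})$. Each node $v'$ occurring here is the first bad node on its branch. So \eqref{eq:rare} gives $R(\Omega)\ge1-\eta$.

\emph{Step 3.} For $\chi\in\mathcal X$, put
\[
c_k(\chi):=\sum_{n=0}^N\ang{\psi_n,\mu_n^k}+\sum_{n=1}^N\ang{\chi_n,\sigma_n^k}.
\]
We claim that for all large $k$,
\begin{equation}\label{eq:unif}
c_k(\chi)\le(1+\eta)\,c(\chi)\quad\text{for all }\chi\in\mathcal X.
\end{equation}
On the original tree, define
\[
Y_v=\sum_{n<n(v)}\psi_n(S_{t_n})+\chi_{n(v)}(y_v).
\]
By the definition of $\psi_n$, every child $v'$ of $v$ satisfies $Y_{v'}\ge\sum_{n<n(v)}\psi_n(S_{t_n})+\chi_{n(v)}(y_{v'})$. So $Y$ is a submartingale, with value $\sum_{n=0}^N\psi_n(S_{t_n})$ at the leaves. Pruning stops $Y$ on part of the mass and merges that part at its average shadow price. By optional stopping and Jensen's inequality,
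\[
c_k(\chi)\le\sum_{n=0}^N\ang{\psi_n,Q_n^k},
\]
and the right side tends to $c(\chi)$ by \eqref{eq:wtv}.

The measures $\sigma^k_n$ are carried by $H'$, and the $\mu_n^k$ by the compact set $\{s:K(s)\cap H\ne\emptyset\}$. Hence the $c_k$ are equi-Lipschitz for the uniform norm on a fixed compact subset of $G$. By Lemma \ref{lem:compact}, $\mathcal X_1$ is totally bounded in this norm. It follows that $c_k\le1+\eta$ on $\mathcal X_1$ for large $k$. Both $c_k$ and $c$ are positively homogeneous, and by \eqref{eq:mass} they do not change when constants are added to the $\chi_n$. As $c\ge0$, this proves \eqref{eq:unif}.

\emph{Step 4.} By \eqref{eq:mass} and \eqref{eq:unif}, Lemma \ref{lem:glue} applies to $\lambda_n=(1+\eta)\nu_n-\mu_n^k$ and $\sigma_n=\sigma^k_n$. We use its kernels to continue the sources.

A source with index $n$, attached to a node of generation $j$, starts at time $u=u_{j+1}$. If $u=0$ or $\Omega=D_c$, then $u<t_n$ and $\bar y\in K(S_{u-})$, and we continue from the state $(S_{u-},\bar y)$. Otherwise $u\le t_n$. If then $u=t_n$, we draw the state at $t_n$ directly from $\kappa_n(\bar y,\cdot)$. If $u<t_n$, which cannot happen in $D_0$, we let $S$ jump to $\bar y$ and continue from $(\bar y,\bar y)$. In each case the source follows $\kappa_n,\dots,\kappa_N$. In addition, we start the mass $\gamma_0$ at time $0$ and let it follow $\kappa_1,\dots,\kappa_N$. Its first marginal is $\eta\delta_{s_0}$.

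Together with the pruned trees, this gives a measure of total mass $1+\eta$ under which $M$ is a martingale in the spread of $S$. The distribution of $S_{t_n}$ is $\mu_n^k+\lambda_n=(1+\eta)\nu_n$. After normalization we obtain $Q\in\cM(\nu)$ with $R\le(1+\eta)Q$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
The support condition cannot simply be dropped. Take $d=N=1$, $\eps=\eps_1$, $s_0=1$, $\nu_1=\delta_1$ and $\Omega=D_c$. Let $f$ be the indicator of $\{\|\omega\|>(1+\eps)/(1-\eps)\}$. Every calibrated model has $M\le1+\eps$, so $f=0$ almost surely.

Now start with $M=1+\eps$ and move $S$ to $1+\eps$, where $M$ lies in the interior of the spread. Raise $M$ slightly by splitting off a branch of small probability, on which $S$ is stopped. On the main branch, $S$ can then cross the level and come back. A second split returns $M$ to $1+\eps$, and $S$ returns to $1$. So Proposition \ref{prop:relax} gives $\phi(f)=1$.
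\end{remark}

\begin{remark}
For infinitely many maturities and option portfolios $\sum_ng_n$ with $g_n\ge0$, the obstruction found in \cite[Remark 4.3]{BCKT} persists under transaction costs. Take the paths \eqref{eq:code} with $\omega_T=1$ and the maturities $u_n$, and let each $z_n$ be uniformly distributed on $\{0,1\}$. Since $1\in K(\omega_t)$ for all $t$, trading produces no gains on these paths. The superhedging price of $f=\liminf_nz_n$ therefore equals its static price, which is $1$ by the cited remark. By Fatou's lemma, $\ang{f,Q}\le1/2$ in every calibrated model.
\end{remark}

\end{document}
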